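\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Doubly critical systems with two Hardy coefficients]{Classification and uniqueness of solutions to doubly critical systems with two Hardy coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of the cooperative Hardy-Sobolev doubly critical system in $\R^n$ when the two equations carry different Hardy coefficients. No solution is then synchronized. For all dimensions, exponents and coupling constants $\nu>0$, the solutions correspond, up to dilation, to the roots of one scalar equation. For equal exponents and $n\neq4$, there is exactly one solution for every pair of Hardy coefficients if and only if $(n-4)(n\nu-2)\ge0$. For the other values of $\nu$, a single threshold on the coefficients separates uniqueness from multiplicity. One of our identities also classifies the solutions of the $p$-Laplace system with equal coefficients.
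\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\tag{$\mathcal S$}\label{S}
\begin{cases}
\displaystyle -\Delta u=\gamma_1\frac{u}{|x|^2}+u^{2^*-1}+\nu\alpha u^{\alpha-1}v^\beta&\text{in }\R^n,\\[2mm]
\displaystyle -\Delta v=\gamma_2\frac{v}{|x|^2}+v^{2^*-1}+\nu\beta u^{\alpha}v^{\beta-1}&\text{in }\R^n,\\[2mm]
u,v>0&\text{in }\R^n\setminus\{0\}.
\end{cases}
\end{equation}
Here $n\ge3$, $2^*=\frac{2n}{n-2}$, $\nu>0$, and $\alpha,\beta>1$ satisfy $\alpha+\beta=2^*$. The coefficients $\gamma_1,\gamma_2$ belong to $[0,\Lambda_n)$, where $\Lambda_n=\frac{(n-2)^2}4$, and they are not both zero. A \emph{solution} is a weak solution with components in $H^1_{loc}(\R^n)\cap C(\R^n\setminus\{0\})$. Nothing is assumed at infinity. The dilations $(u,v)\mapsto\mu^{\frac{n-2}2}(u,v)(\mu\,\cdot)$ act on solutions, and we always count solutions up to dilation.

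For one equation the picture is complete. Caffarelli, Gidas and Spruck \cite{CGS} treated the Sobolev equation, and Terracini \cite{Ter} the equation with a Hardy potential. The quasilinear analogue follows from \cite{AFP2,OSV}. In each case the solution is unique up to the invariances of the problem.

Systems of the form \eqref{S}, with two independent coefficients, were studied by Abdellaoui, Felli and Peral \cite{AFP} and by Chen and Zou \cite{CZ}. They obtained ground states and other solutions by variational methods, in various ranges of the parameters. Esposito, L\'opez-Soriano and Sciunzi then proved that \emph{every solution of \eqref{S} is radial about the origin} \cite[Theorem 1.5]{ELS}. For $\gamma_1=\gamma_2$ they also showed that finite energy solutions are \emph{synchronized}: both components are multiples of one solution of Terracini's equation. Zhou and Zou \cite{ZZ} extended this to H\'enon-Sobolev weights, again with the same linear operator in both equations.

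If $\gamma_1\ne\gamma_2$, synchronized solutions do not exist, so there is no explicit candidate to compare with. The same obstacle is familiar for cubic Schr\"odinger systems. Uniqueness is known there for equal frequencies \cite{WY,CLWY}, while for different frequencies we refer to the partial results in \cite{BZZ,WZZ} and to the integrable case in \cite{GLW}. To our knowledge, the solutions of \eqref{S} with $\gamma_1\neq\gamma_2$ have not been classified, and the range of uniqueness has not been determined. These are the two questions we address.

Set
\[
a=\sqrt{\Lambda_n-\gamma_1},\qquad b=\sqrt{\Lambda_n-\gamma_2},\qquad
g(\sigma)=\nu\beta+\sigma^\alpha-\sigma^{2-\beta}-\nu\alpha\sigma^2,
\]
and let $\omega_0$ be the positive root of $\omega^2+\frac2{n-2}\omega=2^*\nu$. Note that $b/a$ takes all positive values as $\gamma_1,\gamma_2$ vary.

\begin{thm}\label{thm:class}
There is a continuous function $\Omega:(0,\infty)\to(0,\infty)$, depending only on $n,\alpha,\beta,\nu$, with the following properties.
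\begin{itemize}
\item[(i)] Every solution of \eqref{S} belongs to $D^{1,2}(\R^n)\times D^{1,2}(\R^n)$, and exactly one of its dilations is invariant under the Kelvin transform. Let $\sigma$ be the value of $v/u$ on the unit sphere for this dilation.
\item[(ii)] The map $(u,v)\mapsto\sigma$ is a bijection from the solutions of \eqref{S} onto the roots of
\[
\Omega(\sigma)=b/a.
\]
\item[(iii)] If $\gamma_1>\gamma_2$, then, for the dilation in {\rm(i)}, $v/u$ is strictly increasing in $|x|$ for $|x|<1$ and strictly decreasing for $|x|>1$. If $\gamma_1=\gamma_2$, it is constant.
\item[(iv)] $\Omega-1$ has the same sign as $g$, and
\[
\lim_{\sigma\to0}\Omega=\begin{cases}\infty&\text{if }\beta<2,\\ \omega_0&\text{if }\beta=2,\\ 0&\text{if }\beta>2,\end{cases}
\qquad
\lim_{\sigma\to\infty}\Omega=\begin{cases}0&\text{if }\alpha<2,\\ 1/\omega_0&\text{if }\alpha=2,\\ \infty&\text{if }\alpha>2.\end{cases}
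\]
\end{itemize}
\end{thm}

\begin{rem}
For $\gamma_1=\gamma_2$ the equation in {\rm(ii)} reduces to $g(\sigma)=0$, the algebraic condition of \cite{ELS}. Thus the classification in \cite{ELS} describes the level set $\{\Omega=1\}$.
\end{rem}

Our main result concerns the shape of $\Omega$, and it is not perturbative. We call a solution a \emph{ground state} if it minimizes, among all nonzero pairs of nonnegative functions in $D^{1,2}(\R^n)$, the quotient
\begin{equation}\label{quot}
\frac{\int_{\R^n}\big(|\nabla u|^2+|\nabla v|^2-|x|^{-2}(\gamma_1u^2+\gamma_2v^2)\big)\,dx}
{\big(\int_{\R^n}(u^{2^*}+v^{2^*}+2^*\nu u^\alpha v^\beta)\,dx\big)^{2/2^*}} .
\end{equation}

\begin{thm}\label{thm:sharp}
Let $n\neq4$ and $\alpha=\beta=2^*/2$.
\begin{itemize}
\item[(i)] If $n\ge5$ and $\nu\ge\frac2n$, or if $n=3$ and $\nu\le\frac23$, then \eqref{S} has exactly one solution for all $\gamma_1,\gamma_2$.
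\item[(ii)] For every other $\nu>0$ there is $\omega^*=\omega^*(n,\nu)>1$ such that \eqref{S} has exactly one solution if $\max\{\frac ab,\frac ba\}>\omega^*$. It has at least two if $\max\{\frac ab,\frac ba\}=\omega^*$, and at least three if $\max\{\frac ab,\frac ba\}<\omega^*$.
\item[(iii)] If $n\ge5$ and $\gamma_1>\gamma_2$, then for every $\nu>0$ exactly one solution satisfies $v\le u$, and no other solution is a ground state.
\end{itemize}
\end{thm}

Part (iii) shows that the positive ground states constructed in \cite{CZ} for $n\geq5$ and $\alpha=\beta$ are unique whenever $\gamma_1\ne\gamma_2$. For general exponents we prove the following.

\begin{thm}\label{thm:general}
\begin{itemize}
\item[(i)] Let $\alpha,\beta<2$ or $\alpha,\beta>2$. Then \eqref{S} always has a solution, and it is unique if $b/a$ is sufficiently large or sufficiently small. It is unique for all $\gamma_1,\gamma_2$ if $\alpha,\beta<2$ and $\nu\ge\nu^*$, or if $\alpha,\beta>2$ and $\nu\le\nu_*$. The constants $\nu^*,\nu_*$ are given in \eqref{nuup} and \eqref{nulow}.
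\item[(ii)] Let $\beta<2<\alpha$. There is $\omega_*>0$, depending only on $n,\alpha,\beta,\nu$, such that \eqref{S} has a solution if and only if $b/a\ge\omega_*$. There are at least two solutions if $b/a>\omega_*$, and exactly two if $b/a$ is large.
\end{itemize}
\end{thm}

\begin{rem}
The function $\Omega$ and the thresholds $\omega^*,\omega_*$ are not given in closed form. We expect that ``at least'' can be replaced by ``exactly'' in Theorem \ref{thm:sharp}{\rm(ii)}, but we do not prove it. We do not claim that $\nu^*$ and $\nu_*$ are optimal when $\alpha\ne\beta$. Exponents equal to $2$ are covered by Theorem \ref{thm:class}, and we do not discuss them further.
\end{rem}

Finally, let $1<p<n$, $p^*=\frac{np}{n-p}$ and $0\le\gamma<(\frac{n-p}p)^p$. Let $\nu>0$, and let $\alpha,\beta>1$ satisfy $\alpha+\beta=p^*$. Baldelli, Esposito, L\'opez-Soriano and Sciunzi \cite{BELS} recently proved the radial symmetry of the positive finite energy solutions of
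\begin{equation}\tag{$\mathcal S_p$}\label{Sp}
\begin{cases}
-\Delta_pu=\gamma|x|^{-p}u^{p-1}+u^{p^*-1}+\nu\alpha u^{\alpha-1}v^\beta&\text{in }\R^n,\\
-\Delta_pv=\gamma|x|^{-p}v^{p-1}+v^{p^*-1}+\nu\beta u^{\alpha}v^{\beta-1}&\text{in }\R^n.
\end{cases}
\end{equation}
Together with their theorem, the next result classifies these solutions.

\begin{thm}\label{thm:p}
Every positive radial solution $(u,v)\in D^{1,p}(\R^n)\times D^{1,p}(\R^n)$ of \eqref{Sp} has the form $(c_1U,c_2U)$. Here $U$ is a positive radial solution of $-\Delta_pU=\gamma|x|^{-p}U^{p-1}+U^{p^*-1}$, and $c_1,c_2>0$ satisfy
\[
c_1^{p^*-p}+\nu\alpha c_1^{\alpha-p}c_2^\beta=1=c_2^{p^*-p}+\nu\beta c_1^\alpha c_2^{\beta-p}.
\]
\end{thm}

The proofs proceed as follows.

\subsection{The symmetry result}
In logarithmic variables, a radial solution is an orbit of a Hamiltonian system in the plane. If we use one component as the independent variable, the system at zero energy becomes order preserving. This gives the Kelvin symmetry without moving planes, although the coupling need not be Lipschitz continuous. We then compare the energies of the two components. This idea is due to Wei and Yao \cite{WY} and is also used in \cite{ELS}. In our form it leads to a linear cooperative system, which gives the monotonicity of $v/u$ and also proves Theorem \ref{thm:p}.

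\subsection{The classification result}
We use a shooting argument with two open sets, in the tradition of \cite{BLP}. The shooting parameter is the coefficient ratio $b/a$, and $\sigma$ is kept fixed. In this parameter the problem is monotone, and this defines $\Omega$.

\subsection{The uniqueness result}
As in the scalar theory of Coffman \cite{Cof} and Kwong \cite{Kw}, uniqueness is read from the signs of a solution of the linearized equation. Conservation of energy reduces that equation to a scalar Sturm-Liouville problem. The key point for $n\ge5$ is that the ratio of the logarithmic derivatives of the components satisfies a second order equation with a maximum principle. This ratio turns out to be monotone, and its monotonicity yields an explicit supersolution, up to the sharp value of $\nu$.

\section{Kelvin symmetry of the solutions}\label{sec2}

By the symmetry theorem quoted above, a solution of \eqref{S} is radial. With $t=\log|x|$, consider the functions $|x|^{\frac{n-2}2}u$ and $|x|^{\frac{n-2}2}v$ of $t$. \emph{In Sections \ref{sec2}--\ref{sec4} we denote them again by $u$ and $v$.} They solve
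\begin{equation}\tag{$\mathcal R$}\label{R}
u''=a^2u-F_u(u,v),\qquad v''=b^2v-F_v(u,v),\qquad u,v>0,
\end{equation}
where
\[
q=2^*,\qquad m=q-2,\qquad F(u,v)=\frac{u^q+v^q}q+\nu u^\alpha v^\beta .
\]
Dilations become translations, and the Kelvin transform becomes $t\mapsto-t$. By Hardy's inequality, the assumption $H^1_{loc}$ gives $u,v\in H^1(-\infty,0)$. Hence $u,v\to0$ as $t\to-\infty$. The conserved energy is integrable on $(-\infty,0)$, so it vanishes:
\begin{equation}\label{energy}
u'^2+v'^2=a^2u^2+b^2v^2-2F(u,v).
\end{equation}
An \emph{orbit} is a solution of \eqref{R} and \eqref{energy} on an interval. Orbits are smooth, and they are bounded because $q>2$. We write
\[
P=-\frac{u'}u,\quad Q=-\frac{v'}v,\quad V_1=\frac{F_u}u,\quad V_2=\frac{F_v}v,\quad M=uvF_{uv}=\nu\alpha\beta u^\alpha v^\beta,\quad\theta=\frac vu .
\]
Then $u^2V_1+v^2V_2=qF$ and
\begin{equation}\label{Vg}
V_2-V_1=u^m\theta^{\beta-2}g(\theta),\qquad v\partial_vV_1=\frac M{u^2},\qquad v\partial_vV_2=mV_2-\frac M{v^2}.
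\end{equation}
Along an orbit we have
\begin{gather}
P'=P^2-a^2+V_1,\qquad Q'=Q^2-b^2+V_2,\label{ric}\\
V_1'=-mPV_1-(Q-P)\frac M{u^2},\qquad V_2'=-mQV_2+(Q-P)\frac M{v^2},\label{Vprime}\\
u^2(a^2-P^2)+v^2(b^2-Q^2)=2F,\qquad u^2P'+v^2Q'=mF.\label{sum}
\end{gather}
In particular,
\begin{equation}\label{touch}
Q''=-PM/v^2\ \text{ where }Q=0,\qquad P''=-QM/u^2\ \text{ where }P=0 .
\end{equation}
We shall often \emph{exchange the components}, that is, swap $(u,a,\alpha)$ with $(v,b,\beta)$.

\begin{lem}\label{lem:desc}
Suppose that an orbit satisfies $P,Q>0$ on a half-line. Then the half-line is unbounded to the right, $(u,v,u',v')\to0$ as $t\to+\infty$, and $P<a$, $Q<b$ on it.
\end{lem}

\begin{proof}
At the infinite end, $u$ and $v$ converge by monotonicity. Hence $u'',v''$ converge, and $u',v',u'',v''$ must tend to zero. At the limit point $a^2u^2+b^2v^2$ equals $qF$ by \eqref{R} and $2F$ by \eqref{energy}. So the limit is the origin, which is possible only at $+\infty$. Finally $(u'^2-a^2u^2)'=-2u'F_u>0$, so $u'^2<a^2u^2$. The same argument applies to $v$.
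\end{proof}

Let $(u,v)$ be an orbit with $P,Q>0$ on $(t_0,\infty)$. Define $\Gamma$ and $\Theta$ on $(0,u(t_0))$ by
\[
v=\Gamma(u),\qquad u'=-\Theta(u).
\]
We say that a second orbit $(\tilde u,\tilde v)$ of the same system is \emph{above} $(u,v)$ at a given time if, at that time,
\[
\tilde u<u(t_0),\qquad\tilde v>\Gamma(\tilde u),\qquad\tilde u'<-\Theta(\tilde u).
\]

\begin{lem}\label{lem:comp}
An orbit which is above $(u,v)$ at some time stays above it afterwards, and satisfies $|\tilde Q|<b$. Moreover, $\tilde u\to0$ and $\tilde P\to+\infty$ in finite time.
\end{lem}

\begin{proof}
By \eqref{R},
\begin{equation}\label{gap}
\big(\tilde u'^2-\Theta(\tilde u)^2\big)'=2\tilde u'\big(F_u(\tilde u,\Gamma(\tilde u))-F_u(\tilde u,\tilde v)\big).
\end{equation}
Since $F_{uv}>0$, this is positive while the orbit is above. So only the inequality $\tilde v>\Gamma(\tilde u)$ can fail first. At that time the two orbits pass through the same point, with $|\tilde u'|>|u'|$. Then \eqref{energy} gives $|\tilde v'|<|v'|=\Gamma'\Theta$. Hence $(\tilde v-\Gamma(\tilde u))'>0$, a contradiction.

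The orbit therefore stays above. By \eqref{gap}, $\tilde u'$ is bounded above by a negative constant. The orbit continues until $\tilde u$ reaches zero, and this takes finite time. Finally, comparing \eqref{energy} at points where $u=\tilde u$, we get $\tilde v'^2-b^2\tilde v^2<v'^2-b^2v^2<0$.
\end{proof}

A \emph{pulse} is an even orbit on $\R$ with $P,Q>0$ for $t>0$.

\begin{prop}\label{prop:even}
An orbit on $\R$ which tends to the origin at one end is a translate of a pulse.
\end{prop}

\begin{proof}
After reversing time we may assume that $(u,v)\to0$ as $t\to+\infty$.

\emph{Step 1: $P,Q>0$ for large $t$.} For large $t$ we have $\frac12(u^2+v^2)''\ge a^2u^2+b^2v^2-qF>0$. Thus $(u^2+v^2)'<0$, and at each large time one of $P,Q$ is positive.

Suppose that $Q<0$ at arbitrarily large times. Since $v\to0$, there are intervals $[t_1,t_2]$, arbitrarily far out, with $Q<0$ inside and $Q=0$ at both ends. By \eqref{ric},
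\begin{equation}\label{V2ends}
V_2(t_1)\le b^2\le V_2(t_2),\qquad\text{where }V_2=v^m+\nu\beta u^m\theta^{\beta-2}.
\end{equation}
If $\beta\ge2$, then $V_2\to0$, so this is impossible. If $\beta<2$, it forces $\theta(t_2)$ to be small. On $[t_1,t_2]$ the function $u$ decreases and $v$ increases, so $\theta$ is small on the whole interval. Now $V_2=v^m+\nu\beta u^\alpha v^{\beta-2}$ is increasing in $u$, and it is decreasing in $v$ when $\theta$ is small. Hence $V_2(t_2)<V_2(t_1)$, against \eqref{V2ends}.

Thus $Q\ge0$, and likewise $P\ge0$, for large $t$. A zero of $Q$ would be a minimum point with $P>0$, which \eqref{touch} excludes. The same holds for $P$.

\emph{Step 2: Reflection.} Let $(t_0,\infty)$ be the largest half-line on which $P,Q>0$. By Lemma \ref{lem:desc}, $t_0$ is finite. If $P(t_0)=Q(t_0)=0$, the orbit is symmetric about $t_0$ by uniqueness for the Cauchy problem, and we are done.

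Otherwise we may assume $P(t_0)=0<Q(t_0)$. Then $P'(t_0)\geq 0$, and \eqref{touch} excludes equality. Consider $(\tilde u,\tilde v)(t)=(u,v)(2t_0-t)$. For $t$ slightly larger than $t_0$ we have $\tilde u'<0$ and $\tilde v>v(t_0)>\Gamma(\tilde u)$. The function $\tilde u'^2-\Theta(\tilde u)^2$ tends to zero as $t\downarrow t_0$, and it is increasing by \eqref{gap}. So the reflected orbit is above $(u,v)$. By Lemma \ref{lem:comp}, $\tilde u$ vanishes in finite time, contradicting $u>0$ on $\R$.
\end{proof}

\begin{lem}\label{lem:ratio}
Let $(u,v)$ be a pulse. If $a=b$, then $P\equiv Q$, $V_1\equiv V_2$ and $P'=\frac mqV_1$. If $a<b$, then
\[
Q>P\ \text{ for }t>0,\qquad Q'(0)>P'(0),\qquad P'>\tfrac mqV_1\ \text{ and }\ Q'<\tfrac mqV_2\ \text{ for }t\ge0.
\]
\end{lem}

\begin{proof}
Put $z=Q-P$. By \eqref{ric} and \eqref{sum},
\[
E:=u'^2-a^2u^2+\tfrac2quF_u=u^2\big(P'-\tfrac mqV_1\big)=-v^2\big(Q'-\tfrac mqV_2\big).
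\]
We have $E(+\infty)=0$, and \eqref{Vprime} gives $E'=-\frac2qMz$. Eliminating $V_1$ and $V_2$ by \eqref{ric}, we find
\[
P'+\tfrac m2(P^2-a^2)=\tfrac q2Eu^{-2},\qquad Q'+\tfrac m2(Q^2-b^2)=-\tfrac q2Ev^{-2}.
\]
Let $H=(u^{-2}+v^{-2})^{-1}$ and $D=m(b^2-a^2)H-qE$. Then $H'<0$ for $t>0$, and
\begin{equation}\label{zD}
z'=-\tfrac m2(P+Q)z+\frac D{2H},\qquad D'=2Mz+m(b^2-a^2)H',
\end{equation}
with $z(0)=0$ and $D(+\infty)=0$. This is a linear cooperative system for $(z,D)$.

Let $a=b$. If $D(0)\ne0$, then $z$ and $D$ both have the sign of $D(0)$ for $t>0$, and $|D|$ increases. This is impossible, so $z\equiv D\equiv E\equiv0$.

Let $a<b$. If $z\le0$ and $D\le0$ at some time $t_1\ge0$, these inequalities persist and $D$ is strictly decreasing afterwards. This is again impossible. Therefore $D(0)>0$ and $z'(0)>0$. At a first positive zero of $z$ we would have $z'\le0$, hence $D\le0$, which we have just excluded. So $z>0$ for $t>0$. It follows that $E$ decreases to zero, and thus $E>0$.
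\end{proof}

Exchanging the components if $a>b$, we see that every pulse has $P'(0),Q'(0)>0$. Moreover $\min\{P,Q\}$ is increasing for $t>0$, so pulses decay exponentially together with their first derivatives.

\section{Classification of the solutions, proof of Theorem \ref{thm:class}}\label{sec3}

Given $a,b,\sigma$, the \emph{shot} is the orbit with
\[
u'(0)=v'(0)=0,\qquad v(0)=\sigma u(0),\qquad 2F(1,\sigma)u(0)^m=a^2+b^2\sigma^2 .
\]
The last condition is \eqref{energy}, so every pulse is a shot. A shot is of
\begin{itemize}
\item[] \emph{type I} if $P'(0)>0$ and there is $T>0$ such that $P>0$ and $Q<b$ on $(0,T]$, and either $P(T)>a$ or $Q(T)<0$;
\item[] \emph{type II} if $Q'(0)>0$ and there is $T>0$ such that $Q>0$ and $P<a$ on $(0,T]$, and either $Q(T)>b$ or $P(T)<0$.
\end{itemize}
Both conditions are open in $(a,b,\sigma)$. They exclude each other, as one sees at the smaller of the two times $T$. By Lemma \ref{lem:desc}, a pulse is of neither type. The scaling $(u,v)\mapsto\mu^{2/m}(u,v)(\mu t)$ replaces $(a,b)$ by $(\mu a,\mu b)$. So the behavior of a shot depends only on $\sigma$ and $b/a$.

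\begin{lem}\label{lem:tri}
A shot which is of neither type is a pulse.
\end{lem}

\begin{proof}
Suppose $Q'(0)\le0$. Then $P'(0)>0$ by \eqref{sum}. If $Q'(0)=0$, then \eqref{ric} and \eqref{Vprime} give $Q''(0)=0$ and $Q'''(0)=-P'(0)M/v^2<0$. In either case $Q<0$ for small $t>0$, so the shot is of type I. Similarly, $P'(0)\le0$ implies type II.

Hence $(P,Q)$ enters the rectangle $(0,a)\times(0,b)$. The orbit exists as long as $(P,Q)$ stays there. Suppose that the boundary is reached at a first time $T>0$. By \eqref{sum}, the point reached is not $(a,b)$. It is not $(0,0)$ either, since then $P'(T),Q'(T)\le0$. Up to exchanging the components, we have $P(T)>0$, $Q(T)<b$, and $P(T)=a$ or $Q(T)=0$. In the first case $P'(T)=V_1>0$. In the second case $Q'(T)\le0$ and $Q''(T)<0$ by \eqref{touch}. Both cases give type I. So $(P,Q)$ stays in the rectangle for all $t>0$.
\end{proof}

\begin{prop}\label{prop:Omega}
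For each $\sigma>0$ there is exactly one value $\Omega(\sigma)$ of $b/a$ for which the shot is a pulse. The shot is of type I if $b/a>\Omega(\sigma)$, and of type II if $b/a<\Omega(\sigma)$. The function $\Omega$ is continuous.
\end{prop}

\begin{proof}
For $a=0$ and $b=1$ we have $P'(0)=V_1>0$, so the condition for type I holds with $T$ small. By openness it holds whenever $b/a$ is large. Similarly, the shot is of type II when $b/a$ is small. By connectedness and Lemma \ref{lem:tri}, some value of $b/a$ gives a pulse.

Suppose that two values $b/a<\tilde b/\tilde a$ give pulses. We rescale so that both pulses start at $(1,\sigma)$. Then $a^2+b^2\sigma^2=\tilde a^2+\tilde b^2\sigma^2$, so $\tilde a<a$ and $\tilde b>b$. The pulses trace the graphs of increasing functions $\Gamma,\tilde\Gamma$ on $[0,1]$, with the same endpoints. We have
\[
\Gamma'(1)=\frac{v''(0)}{u''(0)}=\sigma\,\frac{V_2(1,\sigma)-b^2}{V_1(1,\sigma)-a^2},
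\]
with positive numerator and denominator, and likewise for $\tilde\Gamma$. Hence $\tilde\Gamma'(1)<\Gamma'(1)$, and $\tilde\Gamma>\Gamma$ on a maximal interval $(x_*,1)$. The graphs meet at a point $(x_*,y_*)$, possibly the origin, and $\tilde\Gamma^{-1}<\Gamma^{-1}$ on $(y_*,\sigma)$. At this point
\[
u'^2=2\int_{x_*}^1\big(F_u(x,\Gamma(x))-a^2x\big)dx,\qquad
v'^2=2\int_{y_*}^\sigma\big(F_v(\Gamma^{-1}(y),y)-b^2y\big)dy,
\]
and likewise for the second pulse. Since $F_{uv}>0$, we get $|\tilde u'|>|u'|$ and $|\tilde v'|<|v'|$. The first inequality excludes $x_*=0$. Together they give $\tilde\Gamma'(x_*)<\Gamma'(x_*)$, which contradicts $\tilde\Gamma>\Gamma$ on $(x_*,1)$.

The statement on the types now follows by connectedness. The regions above and below the graph of $\Omega$ are open, so $\Omega$ is continuous.
\end{proof}

If we display the exponents, exchanging the components gives
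\begin{equation}\label{swap}
\Omega_{\beta,\alpha}(\sigma)=\frac1{\Omega_{\alpha,\beta}(1/\sigma)},\qquad g_{\beta,\alpha}(\sigma)=-\sigma^2g_{\alpha,\beta}(1/\sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Proposition \ref{prop:even}, every solution of \eqref{S} corresponds to a translate of a pulse. A pulse has only one center of symmetry. Conversely, a pulse decays exponentially, so it defines a pair in $D^{1,2}(\R^n)\times D^{1,2}(\R^n)$ solving the equations outside the origin. Since a point has zero capacity, this pair solves \eqref{S}. Now (i) and (ii) follow from Proposition \ref{prop:Omega}. Part (iii) follows from Lemma \ref{lem:ratio}, because $\theta'=-(Q-P)\theta$.

If $a<b$, the same lemma gives $V_2>V_1$ at $t=0$, that is, $g(\sigma)>0$. If $a=b$ it gives $g(\sigma)=0$, and if $a>b$ we exchange the components. This proves the first claim in (iv).

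By \eqref{swap}, it remains to find the limit at $\sigma=0$. Fix $a,b$ and let $\sigma\to0$, so that $u(0)^m\to qa^2/2$.

\emph{Case 1: $\beta>2$.} Here $V_2\to0$ at $t=0$. So $Q'(0)<0$, and the shot is of type I for small $\sigma$. Since $b/a$ is arbitrary, $\Omega\to0$.

\emph{Case 2: $\beta<2$.} As long as $t\le1$, $|P|\le a$ and $|Q|\le2b$, the functions $u$ and $v/\sigma$ stay between positive constants. Thus $|P'|\le C$ and $Q'\ge c\sigma^{\beta-2}$ for small $\sigma$. So $Q$ rises from $0$ to $2b$ in a time $o(1)$, while $P=o(1)$. The shot is of type II, and $\Omega\to\infty$.

\emph{Case 3: $\beta=2$.} Put $\tau=mat/2$. By continuous dependence, $u^m\to\frac q2a^2\sech^2\tau$ and $P\to a\tanh\tau$, and $Q$ tends to the solution of
\[
Q'=Q^2-b^2+\nu qa^2\sech^2\tau,\qquad Q(0)=0 .
\]
The convergence is in $C^1$ on compact intervals where this solution exists. With $Q_*=b\tanh\tau$ and $\omega=b/a$, the limit satisfies
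\[
(Q-Q_*)'=(Q+Q_*)(Q-Q_*)+a^2\big(\nu q-\omega^2-\tfrac m2\omega\big)\sech^2\tau .
\]
If $\omega<\omega_0$, then $Q-Q_*$ is positive and increasing, so $Q$ exceeds $b$ in finite time. If $\omega>\omega_0$, then $Q<Q_*<b$, and $Q_*-Q$ grows exponentially as long as $Q\ge0$. So $Q$ becomes negative. For small $\sigma$ the shot is therefore of type II in the first case and of type I in the second. Hence $\Omega\to\omega_0$.
\end{proof}

\section{Uniqueness of the solutions, proof of Theorems \ref{thm:sharp} and \ref{thm:general}}\label{sec4}

Fix a pulse $(u,v)$ with parameter $\sigma$. Let $(\phi,\psi)$ be the derivative of the shot with respect to $\sigma$, with $a,b$ fixed. It is an even solution of the linearization of \eqref{R}. Differentiating \eqref{energy}, we get
\[
e:=u''\phi-u'\phi'=v'\psi'-v''\psi .
\]
At $t=0$ we have $u''\phi+v''\psi=0$ and $u\psi-v\phi=u^2$. Therefore
\begin{equation}\label{lambda}
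\psi(0)>0,\qquad\frac{\phi(0)}{u(0)}=-\lambda\,\frac{\psi(0)}{v(0)},\qquad\text{where }\lambda=\sigma^2\frac{Q'(0)}{P'(0)}>0 .
\end{equation}
For $t>0$ set
\[
h=\frac\phi{u'}-\frac\psi{v'},\qquad A=\frac{u'^2v'^2}{u'^2+v'^2},\qquad B=F_{uv}u'v'=MPQ .
\]
The pair $(u',v')$ also solves the linearized system, and a direct computation gives
\begin{equation}\label{he}
h'=-e/A,\qquad e'=-Bh .
\end{equation}
The functions $e$ and $th$ are smooth and even, and $h\to+\infty$ as $t\downarrow0$ by \eqref{lambda}. Both $A$ and $B$ are positive and tend to zero at infinity.

\begin{lem}\label{lem:sign}
Let $I\subset(0,\infty)$ be an interval. If for each $\sigma\in I$ there is a time at which $h>0>e$, then $\Omega$ is strictly decreasing on $I$. If for each $\sigma\in I$ there is a time at which $h<0<e$, then $\Omega$ is strictly increasing on $I$.
\end{lem}

\begin{proof}
Suppose that $h>0>e$ at a time $t_1>0$. Let $(\tilde u,\tilde v)$ be the shot with the same $a,b$ and with parameter $\tilde\sigma$ close to $\sigma$. Then $\tilde P'(0)>0$, and $\tilde P>0$, $\tilde Q<b$ on $(0,t_1]$. At time $t_1$ and for $\tilde\sigma=\sigma$,
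\[
\partial_{\tilde\sigma}\big(\tilde v-\Gamma(\tilde u)\big)=-v'h>0,\qquad
\partial_{\tilde\sigma}\big(-\tilde u'-\Theta(\tilde u)\big)=\frac e{u'}>0 .
\]
So, for $\tilde\sigma$ slightly larger than $\sigma$, the shot is above the pulse at time $t_1$. By Lemma \ref{lem:comp} it is of type I, which means $\Omega(\tilde\sigma)<b/a=\Omega(\sigma)$.

If this holds at each point of $I$, the minimum of $\Omega$ on any compact subinterval is attained only at its right endpoint. Hence $\Omega$ is strictly decreasing. If $h<0<e$, the same argument applies with $\tilde\sigma$ slightly smaller than $\sigma$.
\end{proof}

\begin{prop}\label{prop:dec}
Let $\beta\le2$, and suppose that $g>0$ and $g'\le0$ on an interval $(0,\bar\sigma)$. Then $\Omega$ is strictly decreasing on $(0,\bar\sigma)$.
\end{prop}

\begin{proof}
Consider the pulse with parameter $\sigma<\bar\sigma$. Since $g(\sigma)>0$, we have $a<b$. By Lemma \ref{lem:ratio}, $P'>0$, and $\theta'<0$ for $t>0$. Moreover
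\[
\rho=Q/P
\]
is a smooth even function with $\rho>1$. Put
\[
s=\theta^2,\qquad\Pi=\frac{mF}{u^2+\rho v^2},\qquad N=M\Big(\frac1{u^2}+\frac1{\rho v^2}\Big).
\]
Our assumptions and \eqref{Vg} give $\partial_v(V_2-V_1)\le0$ for $\theta<\bar\sigma$. This reads $M(u^{-2}+v^{-2})\ge mV_2$. Consequently
\begin{equation}\label{N}
N>mV_2/\rho\qquad\text{whenever }\rho>1\text{ and }\theta<\bar\sigma .
\end{equation}

\emph{Step 1: An equation for $\rho$.} From $Q'=\rho P'+P\rho'$ and \eqref{sum} we obtain
\begin{equation}\label{Pprime}
P'=\Pi-\frac{sP\rho'}{1+\rho s},\qquad Q'-P'=(\rho-1)\Pi+\frac{1+s}{1+\rho s}P\rho' .
\end{equation}
Since $P^2\rho'=PQ'-QP'$, equations \eqref{ric} and \eqref{Vprime} give
\[
(P^2\rho')'=PQ\big[2(Q'-P')+(\rho-1)N-m(V_2-V_1)\big].
\]
Define
\[
J(t)=P^2\rho'\exp\Big(-\int_0^t2Q\,\frac{1+s}{1+\rho s}\Big).
\]
Then $J'$ has, for $t>0$, the sign of
\[
(\rho-1)(2\Pi+N)-m(V_2-V_1)=u^m\theta^{\beta-2}k(\rho,\theta),
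\]
where
\[
k(\rho,\theta)=(\rho-1)\Big[\frac{2m\,\theta^{2-\beta}F(1,\theta)}{1+\rho\theta^2}+\nu\alpha\beta\Big(\theta^2+\frac1\rho\Big)\Big]-mg(\theta).
\]

\emph{Step 2: $\rho'\ge0$ for $t\ge0$.} Clearly $\partial_\rho k>0$. We claim that $\partial_\theta k>0$ at every zero of $k$ with $\rho>1$ and $\theta<\bar\sigma$. At such a zero, \eqref{N} gives $V_2-V_1>(\rho-1)V_2/\rho$, that is, $V_2>\rho V_1$. Hence
\[
\theta\,\partial_\theta\log\frac{F(1,\theta)}{1+\rho\theta^2}=\frac{q\,sV_2}{V_1+sV_2}-\frac{2\rho s}{1+\rho s}>0 .
\]
The claim follows, since $\beta\le2$ and $g'\le0$.

Suppose that $\rho'<0$ on a maximal interval $(t_1,t_2)\subset(0,\infty)$. There $\theta'<0$ as well. So $k(\rho(t),\theta(t))$ has negative derivative at each of its zeros, and it cannot pass from negative to positive values.

On the other hand, $J(t_1)=0$, $J<0$ on $(t_1,t_2)$, and $\limsup_{t\uparrow t_2}J=0$. The last fact is clear if $t_2$ is finite. If $t_2=\infty$ and $J\le-\varepsilon$ for large $t$, then $\rho'\le-\varepsilon/a^2$, which contradicts $\rho>1$. Thus $J'$ is negative at some time and positive at a later time. This is a contradiction.

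\emph{Step 3: A pointwise inequality.} Since $\theta\le\sigma$, we have $V_1\to0$ at infinity. As $P$ is increasing, \eqref{ric} gives $P\to a$ and $P'\to0$. Since $\rho$ is nondecreasing and $Q<b$, it follows that $\rho\le b/a$. Step 2 and \eqref{Pprime} also give $Q'\ge\rho P'$ and $P'\le\Pi$. Therefore, by \eqref{ric},
\[
0\le b^2-\rho^2a^2=V_2-Q'-\rho^2(V_1-P')\le V_2-\rho^2V_1+\rho(\rho-1)\Pi .
\]
With $\Xi=V_2-\rho V_1$, this reads $\Xi\ge\rho(\rho-1)(V_1-\Pi)$. Next,
\[
\frac qm\Pi=\frac{V_1+sV_2}{1+\rho s}=V_1+\frac{s\,\Xi}{1+\rho s},
\qquad\text{so}\qquad V_1-\Pi=\frac2m\Pi-\frac{s\,\Xi}{1+\rho s}.
\]
Combining these relations, we get
\[
\frac{1+\rho^2s}{1+\rho s}\,\Xi\ge\frac2m\,\rho(\rho-1)\Pi>0 .
\]
By \eqref{N}, $N-mV_1>m\Xi/\rho$. We conclude that
\begin{equation}\label{key}
(1+\rho^2s)(N-mV_1)>2(\rho-1)\Pi\ge2(\rho-1)P' .
\end{equation}

\emph{Step 4: A supersolution of \eqref{he}.} Let $\chi=\rho^2s/(1+\rho^2s)$, so that $A=\chi u^2P^2$. Set
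\[
h_0=\frac1P,\qquad e_0=-Ah_0'=\chi u^2P',\qquad S=e_0'+Bh_0 .
\]
From \eqref{ric} and \eqref{Vprime} we have
\[
(u^2P')'=-P\big(mu^2V_1+(\rho-1)M\big),\qquad\chi'=2\chi(1-\chi)\Big(\frac{\rho'}\rho-(\rho-1)P\Big).
\]
Since $Bh_0=\rho MP$ and $\rho/\chi=\rho+1/(\rho s)$, this gives
\[
S=\chi(1-\chi)u^2P\Big[(1+\rho^2s)(N-mV_1)-2(\rho-1)P'+\frac{2P'\rho'}Q\Big].
\]
By \eqref{key} and Step 2, $S>0$ for $t>0$.

Consider
\[
Z=e_0h-eh_0=Ah_0^2\,(h/h_0)' .
\]
By \eqref{he}, $Z'=Sh$. By parity, $Z=c/t+O(t)$ near zero. Since $S$ is smooth and odd, $Z'$ is bounded there, so $c=0$. As long as $h>0$, the function $Z$ is therefore positive and increasing, and $h/h_0$ is increasing. It follows that $h>0$ for all $t>0$.

If $e\ge0$ for all $t>0$, then $h$ is nonincreasing and $Z\le e_0h\to0$ at infinity. This is impossible, since $Z$ is positive and increasing. So $h>0>e$ at some time, and Lemma \ref{lem:sign} applies.
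\end{proof}

The opposite sign is detected by the second variation. Put $c_0=q\,\alpha^{-\alpha/q}\beta^{-\beta/q}$.

\begin{prop}\label{prop:inc}
Consider a pulse with $a\ne b$, and suppose that the number $\lambda$ in \eqref{lambda} satisfies
\begin{equation}\label{weak}
\nu\big(2\alpha\beta\lambda-\alpha(\alpha-2)\lambda^2-\beta(\beta-2)\big)\le mc_0\,\lambda^{2\alpha/q}.
\end{equation}
Then $h<0<e$ at some time.
\end{prop}

\begin{proof}
Let $(\phi_1,\psi_1)=c(-\lambda u,v)$ with $c=\psi(0)/v(0)$. By \eqref{lambda}, this pair agrees with $(\phi,\psi)$ at $t=0$. Set
\[
\mathcal L=\phi_1'^2+\psi_1'^2+(a^2-F_{uu})\phi_1^2+(b^2-F_{vv})\psi_1^2-2F_{uv}\phi_1\psi_1 .
\]
Testing the equations in \eqref{R} with $u$ and $v$ respectively, we find
\[
\int_0^\infty\mathcal L\,dt=-c^2\int_0^\infty u^q\Big[m(\lambda^2+\theta^q)-\nu\theta^\beta\big(2\alpha\beta\lambda-\alpha(\alpha-2)\lambda^2-\beta(\beta-2)\big)\Big]dt .
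\]
Young's inequality gives $\lambda^2+\theta^q\ge c_0\lambda^{2\alpha/q}\theta^\beta$, with equality for only one value of $\theta$. Since $a\neq b$, the function $\theta$ is not constant. So \eqref{weak} implies $\int_0^\infty\mathcal L\,dt<0$.

Suppose that $h>0$ for all $t>0$. Put $f_1=\phi_1/u'$, $f_2=\psi_1/v'$ and $h_1=f_1-f_2$. Using the linearized equations for $(u',v')$, we obtain
\[
\mathcal L=u'^2f_1'^2+v'^2f_2'^2+Bh_1^2+(u'u''f_1^2+v'v''f_2^2)' .
\]
The Cauchy-Schwarz inequality and \eqref{he} give the Picone inequality
\[
u'^2f_1'^2+v'^2f_2'^2+Bh_1^2\ge Ah_1'^2+Bh_1^2\ge-\Big(\frac eh\,h_1^2\Big)' .
\]
Hence $\mathcal L\ge Y'$, where
\[
Y=u'u''f_1^2+v'v''f_2^2-\frac eh\,h_1^2 .
\]
Near zero, $Y=c_1/t+O(t)$ by parity, and $c_1$ depends on $(\phi_1,\psi_1)$ only through its value at $t=0$. If we replace $(\phi_1,\psi_1)$ by $(\phi,\psi)$, then $Y$ becomes $\phi\phi'+\psi\psi'$, which is bounded near zero. Thus $c_1=0$ and $Y(0^+)=0$.

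At infinity $f_1$ and $f_2$ are bounded, while $u'u''$ and $v'v''$ tend to zero. Moreover $\liminf e/h\le0$. Otherwise $h/e$ would be positive and bounded for large $t$, while $(h/e)'=-1/A+B(h/e)^2\to-\infty$. So $\limsup_{t\to\infty}Y\ge0$. This gives $\int_0^\infty\mathcal L\,dt\ge0$, a contradiction.

Therefore $h$ has a first positive zero. At that point $e\ge0$ by \eqref{he}, and $e\ne0$ because $(h,e)$ is a nontrivial solution of a linear system. Immediately afterwards $h<0<e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first look at the two ends of the graph of $\Omega$. Note that
\begin{equation}\label{gprime}
\sigma^{\beta-1}g'(\sigma)=\alpha\sigma^m-(2-\beta)-2\nu\alpha\sigma^\beta .
\end{equation}
If $\beta<2$, then $g>0$ and $g'<0$ near zero. By Proposition \ref{prop:dec}, $\Omega$ is strictly decreasing near zero.

If $\alpha>2$, then $\Omega(\sigma)>1$ for large $\sigma$, and Lemma \ref{lem:ratio} gives $\lambda>\sigma^2$. So \eqref{weak} holds for large $\sigma$. By Proposition \ref{prop:inc} and Lemma \ref{lem:sign}, $\Omega$ is strictly increasing near infinity.

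By \eqref{swap}, $\Omega$ is strictly monotone near both ends whenever $\alpha,\beta\ne2$. Together with Theorem \ref{thm:class}, this proves the first assertion of (i). It also proves (ii), with $\omega_*=\min\Omega$.

Let $\alpha,\beta<2$. By \eqref{gprime}, $g'\le0$ on $(0,\infty)$ if and only if
\[
2\nu\alpha\ge\max_{\sigma>0}\big(\alpha\sigma^{\alpha-2}-(2-\beta)\sigma^{-\beta}\big).
\]
The maximum is attained at $\sigma^m=\frac{\beta(2-\beta)}{\alpha(2-\alpha)}$. So the condition is $\nu\ge\bar\nu(\alpha,\beta)$, where
\begin{equation}\label{nuup}
\bar\nu(\alpha,\beta)=\frac m{2\beta}\Big(\frac{\alpha(2-\alpha)}{\beta(2-\beta)}\Big)^{\frac{2-\alpha}m}.
\qquad\text{We set}\quad\nu^*=\max\{\bar\nu(\alpha,\beta),\bar\nu(\beta,\alpha)\}.
\end{equation}
If $\nu\ge\nu^*$, then $g$ has a single zero $\sigma_1$. Proposition \ref{prop:dec} shows that $\Omega$ is strictly decreasing on $(0,\sigma_1)$. After exchanging the components, it gives the same conclusion on $(\sigma_1,\infty)$. Hence $\Omega$ is a bijection of $(0,\infty)$.

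Let $\alpha,\beta>2$, and define $\nu_*>0$ by
\begin{equation}\label{nulow}
\frac1{\nu_*}=\max_{\lambda>0}\frac{2\alpha\beta\lambda-\alpha(\alpha-2)\lambda^2-\beta(\beta-2)}{mc_0\,\lambda^{2\alpha/q}} .
\end{equation}
If $\nu\le\nu_*$, then \eqref{weak} holds for every $\lambda$. Thus $\Omega$ is strictly increasing on each component of $\{g\ne0\}$. Since $g$ has finitely many zeros and $\Omega$ is continuous, $\Omega$ is again a bijection of $(0,\infty)$.
\end{proof}

We can now prove the sharp result.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) If $n\ge5$, then $\alpha=\beta<2$ and $\nu^*=m/q=2/n$. If $n=3$, then $\alpha=\beta=3$, $m=4$ and $c_0=2$. Condition \eqref{weak} becomes
\begin{equation}\label{three}
\lambda+\frac1\lambda\ge6-\frac8\kappa,\qquad\kappa=3\nu,
\end{equation}
so $\nu_*=2/3$. In both cases Theorem \ref{thm:general} applies.

(ii) By \eqref{swap} we may assume $b\ge a$. We claim that $g$ has exactly three zeros $\sigma_1<1<\sigma_2$, and that $\{g>0\}$ consists of two intervals $I$ and $I'$ with the following properties. The function $\Omega$ maps $I$ bijectively onto $(1,\infty)$, and the endpoints of $I'$ are two zeros of $g$.

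Let $n\ge5$ and $\nu<2/n$. Then $g(0^+)>0$, $g(+\infty)=-\infty$, $g(1)=0$ and $g'(1)=m-\nu q>0$. So $g$ has at least three zeros. The right-hand side of \eqref{gprime} has exactly one critical point, so $g'$ has at most two zeros. By Rolle's theorem, $g$ has exactly three zeros, and $g'<0$ on $(0,\sigma_1)$. Proposition \ref{prop:dec} and Theorem \ref{thm:class}(iv) prove the claim, with $I=(0,\sigma_1)$ and $I'=(1,\sigma_2)$.

Let $n=3$ and $\kappa=3\nu>2$. Then
\[
\sigma g(\sigma)=(\sigma^2-1)(\sigma^2-\kappa\sigma+1).
\]
So $\sigma_2+\sigma_2^{-1}=\kappa$, and $g>0$ exactly on $I=(\sigma_2,\infty)$ and $I'=(\sigma_1,1)$. For $\sigma\in I$ we have $a<b$, hence $\lambda>\sigma_2^2$ by Lemma \ref{lem:ratio}. Therefore
\[
\lambda+\frac1\lambda-6+\frac8\kappa>\kappa^2-8+\frac8\kappa=\frac{(\kappa-2)(\kappa^2+2\kappa-4)}\kappa>0 .
\]
Thus \eqref{three} holds, and $\Omega$ is strictly increasing on $I$. The claim follows again.

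Now let $\omega^*=\max_{I'}\Omega>1$. If $b=a$, the three zeros of $g$ give three solutions. If $b>a$, the equation $\Omega=b/a$ has exactly one root in $I$, and any other root lies in $I'$. Since $\Omega=1$ at both ends of $I'$, there is no root in $I'$ if $b/a>\omega^*$. There is at least one if $b/a=\omega^*$, and there are at least two if $b/a<\omega^*$.

(iii) Here $a<b$. By Theorem \ref{thm:class}(iii), $\sigma=\max(v/u)$, so $v\le u$ if and only if $\sigma\le1$. If $\nu\ge2/n$, the unique root of $\Omega=b/a$ lies in $\{g>0\}=(0,1)$. If $\nu<2/n$, the only root in $(0,1]$ is the one in $I$. Thus exactly one solution satisfies $v\le u$.

Finally, let $(u,v)$ be a ground state of \eqref{S}, in the original variables. Replace it by $(\max\{u,v\},\min\{u,v\})$. Since $\alpha=\beta$, neither the denominator nor the gradient term in \eqref{quot} changes. The numerator decreases by
\[
(\gamma_1-\gamma_2)\int_{\{v>u\}}\frac{v^2-u^2}{|x|^2}\,dx .
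\]
By minimality, $v\le u$.
\end{proof}

\section{The quasilinear system, proof of Theorem \ref{thm:p}}

For $p\neq2$ the Kelvin symmetry is not available. We therefore run the argument of Lemma \ref{lem:ratio} on the whole line.

\begin{proof}[Proof of Theorem \ref{thm:p}]
Write $(u_1,u_2)=(u,v)$, $r=|x|=e^t$ and $\delta=\frac{n-p}p$. Let $F$ be as in Section \ref{sec2}, with $q=p^*$.

The flux $-r^{n-1}|\partial_ru_i|^{p-2}\partial_ru_i$ is of class $C^1$ and strictly increasing for $r>0$. It is positive. Otherwise $|\partial_ru_i|\ge cr^{-\frac{n-1}{p-1}}$ near zero, which contradicts $\nabla u_i\in L^p$. We may therefore define
\[
y_i=r^\delta u_i,\qquad X_i=-\frac{r\,\partial_ru_i}{u_i}>0,\qquad w_i=X_i^{p-1},\qquad V_i=\frac{\partial_iF(y_1,y_2)}{y_i^{p-1}} .
\]
In the variable $t$, the system becomes
\[
y_i'=(\delta-X_i)y_i,\qquad w_i'=G(w_i)+V_i,\qquad G(w)=(p-1)w^{\frac p{p-1}}-(n-p)w+\gamma .
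\]
Set
\[
E_i=y_i^p\Big(G(w_i)+\frac p{p^*}V_i\Big),\qquad M=\nu\alpha\beta y_1^\alpha y_2^\beta .
\]
Since $G'(w_i)=p(X_i-\delta)$, we have $(y_i^pG(w_i))'=p(X_i-\delta)y_i^pV_i$. By the homogeneity of $F$,
\[
(y_1^pV_1)'=-p^*(X_1-\delta)y_1^pV_1-M(X_2-X_1),
\]
and symmetrically for the second component. Hence
\[
E_1'=-E_2'=-\frac p{p^*}M(X_2-X_1).
\]
By the inequalities of Hardy and Sobolev, $y_i^p$, $y_i^pX_i^p$ and $y_i^{p^*}$ are integrable on $\R$. So $E_1,E_2\in L^1(\R)$, and the constant $E_1+E_2$ is zero. Eliminating $V_i$, we get
\[
w_i'=\Big(1-\frac{p^*}p\Big)G(w_i)+\frac{p^*}p\,E_i\,y_i^{-p}.
\]
Thus $z=w_2-w_1$ and $E=E_1$ solve
\[
z'=c(t)z-d_1(t)E,\qquad E'=-d_2(t)z,
\]
with continuous coefficients and $d_1,d_2>0$. Consequently
\begin{equation}\label{Ez}
(Ez)'=c\,Ez-d_1E^2-d_2z^2,\qquad(E^2)'=-2d_2Ez .
\end{equation}
If $Ez<0$ at some time, then $Ez<0$ at all later times, and $|E|$ is increasing there. If $Ez>0$ at some time, then $Ez>0$ at all earlier times, and $|E|$ is decreasing there. Both cases contradict $E\in L^1(\R)$. So $Ez\equiv0$, and \eqref{Ez} gives $E\equiv z\equiv0$.

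It follows that $X_1\equiv X_2$ and $V_1\equiv V_2$. In particular $v=Cu$ for some constant $C>0$. Put
\[
c_1=(1+\nu\alpha C^\beta)^{-\frac1{p^*-p}},\qquad c_2=Cc_1,\qquad U=u/c_1 .
\]
Then $U$ solves the scalar equation, and the first relation between $c_1$ and $c_2$ holds by definition. The second one follows from $V_1=V_2$.
\end{proof}

\end{document}
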